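\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Criteria for BV and Newton-Sobolev mappings]{A short proof of Lahti's criteria for\\ BV and Newton-Sobolev mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

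\subjclass[2020]{30L10, 46E36, 26B30}
\keywords{Metric distortion, Lipschitz number, weak upper gradient, bounded variation}

\begin{abstract}
Lahti showed that a mapping $f\colon X\to Y$ between metric measure spaces, not necessarily continuous, is of class BV or $N^{1,p}$ if its generalized Lipschitz or distortion numbers are suitably controlled. We give a short proof of these results in their full generality. The proof needs neither coverings of bounded overlap nor equi-integrability, and the endpoint exponents $p=1$ and $p=Q$ are handled together with the others.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a mapping between metric measure spaces $(X,d,\mu)$ and $(Y,d_Y,\nu)$. Its stretching at a point $x$ and scale $r>0$ is described by
\[
L_f(x,r):=\sup_{d(y,x)\le r}d_Y(f(y),f(x))
\quad\textrm{and}\quad
l_f(x,r):=\inf_{d(y,x)\ge r}d_Y(f(y),f(x)).
\]
The upper limits of $L_f(x,r)/r$ and $L_f(x,r)/l_f(x,r)$ as $r\to0$ are the Lipschitz number $\Lip_f(x)$ and the distortion number $H_f(x)$.

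Many theorems deduce Sobolev regularity from two assumptions on one of these numbers, or on its $\liminf$ variant: finiteness outside a very small set, and integrability. For the distortion of homeomorphisms, see Gehring \cite{Ge}, Balogh--Koskela--Rogovin \cite{BKR}, Williams \cite{Wi}, and Lahti--Zhou \cite{LaZh,LaZh2}. For the Lipschitz number of continuous functions, see Balogh--Cs\"ornyei \cite{BC} and Z\"urcher \cite{Zu}.

To include discontinuous mappings and the class BV, Lahti \cite{La}, building on \cite{LahGFQ}, weighted the two numbers by a Radon measure $\kappa$. With $M\ge1$, $Q>1$, and $Q':=Q/(Q-1)$, he set
\begin{equation}\label{eq:numbers}
\begin{split}
\Lip_f^{\kappa,M}(x)&:=\limsup_{r\to 0}\frac{L_f(x,r)}{r}\,\frac{\mu(B(x,Mr))}{\kappa(B(x,Mr))},\\
H_f^{\kappa,M}(x)&:=\limsup_{r\to 0}\frac{L_f(x,r)}{l_f(x,r)}\left(\frac{\mu(B(x,Mr))}{\kappa(B(x,Mr))}\right)^{1/Q'}.
\end{split}
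\end{equation}
When $d\kappa=a\,d\mu$, the superscript $\kappa$ is replaced by $a$. His main theorem \cite[Theorem 1.1]{La} reads as follows, with $\widetilde{\mathcal H}^p$ the Hausdorff measure of codimension $p$. (There $f$ is also assumed to be injective, which we will not use.)

\begin{theorem}\label{thm:intro}
Let $X$ and $Y$ be Ahlfors $Q$-regular, $Q>1$, and let $1\le p\le Q$ and $M\ge1$. For a bounded mapping $f\colon X\to Y$, the following hold.
\begin{enumerate}
\item If $\Lip_f^{\kappa,M}\le 1$ $\widetilde{\mathcal H}^1$-a.e. for some Radon measure $\kappa\ge\mu$, then $f\in\BV_{\loc}(X;Y)$.
\item If $H_f^{a,M}\le1$ $\widetilde{\mathcal H}^p$-a.e. for some $a\colon X\to[1,\infty)$ in $L_{\loc}^{p^*/Q'}(X)$, then $f\in N^{1,p}_{\loc}(X;Y)$. Here $1/p^*=1/p-1/Q$.
\end{enumerate}
\end{theorem}

This is a special case of three quantitative results, \cite[Theorems 4.1, 4.17, and 4.30]{La}. We prove all three, as Theorems \ref{thm:BV}, \ref{thm:Lip}, and \ref{thm:H}. As far as we know, the original proofs are the only earlier ones. Lahti--Li \cite{LaLi} have recently characterized real-valued BV and Newton-Sobolev functions by a capacitary version of $\Lip_f^{\kappa,M}$, but they assume completeness and a Poincar\'e inequality.

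In \cite{La}, approximate upper gradients are built from coverings of bounded overlap, and the passage to a weak upper gradient depends on $p$. For $1<p<Q$ it uses reflexivity. For $p=1$ it uses the Dunford--Pettis theorem, after equi-integrability has been proved by contradiction, once for each of the two numbers. For $p=Q$ there is a separate proof, following \cite{Wi}, which establishes continuity and Lusin's condition on almost every curve and then estimates the lower Lipschitz number.

Our proof rests on the following three points.
\begin{itemize}
\item The coverings are replaced by one application of Tonelli's theorem in $X\times Y$. This gives a majorant of $l_f(\cdot,r)/r$ that is bounded in $L^Q$ (Lemma \ref{lem:volume}).
\item The approximate gradients are products of this majorant and a strongly convergent factor. Thus compactness is needed only in $L^Q$, even when $p=1$.
\item The numbers \eqref{eq:numbers} are left out of the approximate gradients. They enter only after the limit has been taken, as a factor in an inequality between two measures on a curve (Lemma \ref{lem:curves}). Large finite values on a null set then do no harm, and so the case $p=Q$ needs no proof of its own.
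\end{itemize}

Several ingredients are inherited. Passing from approximate gradients to a weak upper gradient by the arguments of Mazur and Fuglede is standard; see \cite{Wi,LaZh2,La}. The separation of image balls behind Lemma \ref{lem:volume} is the one used in \cite{BKR} and \cite[Lemma 3.2]{LaZh}. First passage times and differentiation along partitions, used in Lemma \ref{lem:curves}, are classical devices, and part (1) of that lemma is close to the chaining lemma of \cite[Lemma 3.9]{LahGFQ} and \cite[Lemma 3.2]{La}. No result of these papers is assumed below.

\section{Notation and definitions}

We use the definitions of \cite{La}. Balls are open. The measure $\mu$ is doubling if
\[
0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty
\]
for all $x\in X$ and $r>0$, and Ahlfors $Q$-regular if $\mu(B(x,r))/r^Q$ is bounded above and below by positive constants. The measure $\widetilde{\mathcal H}^p(N)$ is the limit, as $\delta\to0$, of the infimum of $\sum_i\mu(B(x_i,s_i))/s_i^p$ over countable covers of $N$ by balls with $s_i\le\delta$.

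The letter $\Om$ denotes a nonempty bounded open subset of $X$, so that $\mu(\Om)<\infty$. Functions and measures on $\Om$ are extended by zero. For $f\colon\Om\to Y$, only points $y\in\Om$ are admitted in $L_f$ and $l_f$. A quotient with zero denominator equals $\infty$, and $\inf\emptyset=\infty$. A Radon measure is a locally finite Borel regular outer measure. The measures $\kappa$ and $a\,d\mu$ in \eqref{eq:numbers} are always assumed to be positive on nonempty open subsets of $\Om$.

Curves $\gamma\colon[0,\ell_\gamma]\to X$ are rectifiable and parametrized by arc length. For $1\le p<\infty$ and a curve family $\Gamma$, the modulus $\Mod_p(\Gamma)$ is the infimum of $\int_X\rho^p\,d\mu$ over Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. Similarly, $\AM(\Gamma)$ is the infimum of $\liminf_j\int_X\rho_j\,d\mu$ over sequences of Borel functions $\rho_j\ge0$ with $\liminf_j\int_\gamma\rho_j\,ds\ge1$ for all $\gamma\in\Gamma$. Thus $\AM\le\Mod_1$. The phrases ``$p$-a.e. curve'' and ``$\AM$-a.e. curve'' refer to these moduli. If $G\in L^p(\Om)$ is a nonnegative Borel function, then testing with $\eps G$ shows that
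\begin{equation}\label{eq:finite}
\int_\gamma G\,ds<\infty\quad\textrm{for $p$-a.e. curve }\gamma\textrm{ in }\Om.
\end{equation}
The nonconstant curves that meet a set $N$ form the family $\Gamma_N$.

\begin{definition}
A function $g\ge0$ is a $p$-weak upper gradient of $f\colon\Om\to Y$ if
\[
d_Y(f(\gamma(0)),f(\gamma(\ell_\gamma)))\le\int_\gamma g\,ds
\]
for $p$-a.e. curve $\gamma$ in $\Om$. The infimum of $\Vert g\Vert_{L^p(\Om)}$ over such $g$ is $\Vert f\Vert_{D^p(\Om;Y)}$, and $f\in D^p(\Om;Y)$ means that it is finite.

Following Martio \cite{Mar}, we write $f\in D^{\BV}(\Om;Y)$ if there are functions $g_j\ge0$, bounded in $L^1(\Om)$, such that $\AM$-a.e. curve $\gamma$ in $\Om$ satisfies
\[
d_Y(f(\gamma(t_1)),f(\gamma(t_2)))\le\liminf_{j\to\infty}\int_{\gamma|_{[t_1,t_2]}}g_j\,ds
\quad\textrm{for a.e. }t_1<t_2.
\]
The infimum of $\liminf_j\int_\Om g_j\,d\mu$ over such sequences is $\Vert Df\Vert(\Om)$.

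The classes $N^{1,p}(\Om;Y)$ and $\BV(\Om;Y)$ are obtained by requiring in addition that $d_Y(f(\cdot),y_0)$ be in $L^p(\Om)$, respectively $L^1(\Om)$, for some $y_0\in Y$. The local classes require membership in some ball around each point.
\end{definition}

Besides basic integration theory and the reflexivity of $L^Q$, we use two textbook results, Mazur's lemma (see \cite[Theorem 3.12]{Rud}) and the Vitali--Carath\'eodory theorem (see \cite[p.~108]{HKST}).

\begin{theorem}\label{thm:Mazur}
If $w_j\to w$ weakly in $L^p(\Om)$, then for each $j$ there is a finite convex combination $\widehat w_j$ of $w_j,w_{j+1},\ldots$ with $\Vert\widehat w_j-w\Vert_{L^p(\Om)}\le2^{-j}$.
\end{theorem}

\begin{theorem}\label{thm:VC}
If $\kappa$ is a Radon measure on $\Om$, then every nonnegative $h\in L^1(\Om,\kappa)$ has lower semicontinuous majorants arbitrarily close to it in $L^1(\Om,\kappa)$.
\end{theorem}

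The next condition collects the hypotheses of \cite{La} that we need on the set where the distortion is controlled.

\begin{definition}
Given $f\colon\Om\to Y$, a set $D\subset\Om$ satisfies the \emph{volume condition} if there are $C_\Om,\beta\in(0,\infty)$ such that
\[
\mu(B(x,r))\le C_\Om r^Q\quad\textrm{and}\quad\nu(B(f(x),r))\ge C_\Om^{-1}r^Q
\quad\textrm{for all }x\in D,\ r>0,
\]
and $V:=\bigcup_{x\in D}B(f(x),l_f(x,\beta))$ has finite $\nu$-measure. We then put $C_0:=4C_\Om^{2/Q}$.
\end{definition}

\emph{From now on, $\mu$ and $\nu$ are Borel regular outer measures, $\mu$ is doubling, balls in $Y$ have positive and finite measure, and $1<Q<\infty$ and $M\ge1$ are fixed.}

In particular, $X$ and $Y$ are separable (see \cite[Proposition 1.6]{BB}), so Tonelli's theorem applies to open subsets of $X\times X$ and $X\times Y$.

\section{Preliminaries}

We first find majorants for the two quantities with which $L_f$ is compared in \eqref{eq:numbers}. For a finite Radon measure $\kappa$ on $\Om$, let
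\[
T_r\kappa(z):=\frac{\kappa(B(z,2Mr))}{\mu(B(z,2Mr))},\quad z\in\Om.
\]
This is a Borel function, being a quotient of lower semicontinuous ones. For $a\in L^1(\Om)$, we likewise write $T_ra(z)$ for the mean value of $a$ over $B(z,2Mr)$. These averages have the following standard properties.

\begin{lemma}\label{lem:averages}
We have $\int_\Om T_r\kappa\,d\mu\le C_d\,\kappa(\Om)$. If $a\in L^q(\Om)$ with $1\le q<\infty$, then $T_ra\to a$ in $L^q(\Om)$ as $r\to0$.
\end{lemma}
\begin{proof}
Let $s:=2Mr$. If $d(y,z)<s$, then $\mu(B(y,s))\le C_d\,\mu(B(z,s))$. Hence
\[
\int_\Om T_r\kappa\,d\mu\le\int_\Om\int_{B(y,s)}\frac{d\mu(z)}{\mu(B(z,s))}\,d\kappa(y)\le C_d\,\kappa(\Om).
\]
Since $|T_ra|^q\le T_r(|a|^q)$, the linear operators $T_r$ are therefore uniformly bounded on $L^q(\Om)$. For bounded continuous $a$, dominated convergence gives $T_ra\to a$ in $L^q(\Om)$, and such functions are dense.
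\end{proof}

\begin{lemma}\label{lem:volume}
Let $f\colon\Om\to Y$, let $D\subset\Om$ satisfy the volume condition, and let $0<r\le\beta$. Then
\[
u_r(z):=\frac1r\sup\{l_f(x,r)\colon x\in D\cap B(z,r)\},\quad\textrm{with }\sup\emptyset:=0,
\]
is a finite Borel function, and $\Vert u_r\Vert_{L^Q(\Om)}\le C_0\,\nu(V)^{1/Q}$.
\end{lemma}
\begin{proof}
For $x\in D$, we have $B(f(x),l_f(x,r))\subset V$ and so $l_f(x,r)^Q\le C_\Om\nu(V)$. Thus $u_r$ is finite. It is lower semicontinuous, as a supremum of multiples of characteristic functions of open balls. Consider the open set
\[
S:=\bigcup_{x\in D}B(x,r)\times B_x\subset X\times V,\quad\textrm{where }B_x:=B(f(x),l_f(x,r)/2).
\]
For each $z\in\Om$, the section $\{y\colon(z,y)\in S\}$ has $\nu$-measure at least $C_\Om^{-1}(ru_r(z)/2)^Q$.

If $B_x$ meets $B_{x'}$, then $d_Y(f(x),f(x'))<\max\{l_f(x,r),l_f(x',r)\}$, which forces $d(x,x')<r$. Thus for $y\in B_x$, the section $\{z\colon(z,y)\in S\}$ lies in $B(x,2r)$. By Tonelli's theorem,
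\[
C_\Om^{-1}(r/2)^Q\int_\Om u_r^Q\,d\mu\le(\mu\times\nu)(S)\le C_\Om(2r)^Q\nu(V).\qedhere
\]
\end{proof}

If $d(x,z)<r$, then $B(x,Mr)\subset B(z,2Mr)\subset B(x,4Mr)$, and so
\[
\frac{\kappa(B(x,Mr))}{\mu(B(x,Mr))}\le C_d^2\,T_r\kappa(z).
\]
Given $x\in\Om$ and $c<\infty$, the definitions \eqref{eq:numbers} therefore imply that for all sufficiently small $r$ and all $z\in\Om\cap B(x,r)$,
\begin{align}
L_f(x,r)&\le C_d^2\,c\,r\,T_r\kappa(z)&&\textrm{if }\Lip_f^{\kappa,M}(x)<c,\label{eq:Lip bound}\\
L_f(x,r)&\le C_d^2\,c\,r\,u_r(z)\,(T_r\kappa(z))^{1/Q'}&&\textrm{if }x\in D\textrm{ and }H_f^{\kappa,M}(x)<c.\label{eq:H bound}
\end{align}
The next lemma turns bounds of this form into regularity. In it, neither $f$ nor $\theta$ is assumed to be measurable.

\begin{lemma}\label{lem:curves}
Let $f\colon\Om\to Y$ and $1\le p<\infty$. Let $0<r_j\to0$, and let $w_j\colon\Om\to[0,\infty)$ be Borel functions forming a bounded sequence in $L^p(\Om)$. For $x\in\Om$, let $\theta(x)$ be the infimum of the numbers $c>0$ such that for all sufficiently large $j$,
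\begin{equation}\label{eq:theta}
L_f(x,r_j)\le c\,r_j\,w_j(z)\quad\textrm{for all }z\in\Om\cap B(x,r_j).
\end{equation}
Suppose that $\theta<\infty$ in $\Om\setminus N$, where $\Mod_p(\Gamma_N)=0$. Then:
\begin{enumerate}
\item If $p=1$ and $\theta\le c_0$ in $\Om\setminus N$ for a constant $c_0>0$, then $f\in D^{\BV}(\Om;Y)$ and $\Vert Df\Vert(\Om)\le4c_0\liminf_j\int_\Om w_j\,d\mu$.
\item If $w_j\to w$ weakly in $L^p(\Om)$, then every Borel function $g\ge0$ satisfying $g\ge4\theta w$ $\mu$-a.e. in $\Om\setminus N$ is a $p$-weak upper gradient of $f$.
\item The mapping $f$ is continuous at $\mu$-a.e. point of $\Om\setminus N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a nonconstant curve $\gamma\colon[0,\ell]\to\Om\setminus N$, and let
\[
\psi(t):=d_Y(f(\gamma(0)),f(\gamma(t))),\qquad
\tau(s):=\inf\{t\colon\psi(t)>s\}\quad\textrm{for }0<s<\psi(\ell).
\]
Since $\tau$ is nondecreasing, it pushes Lebesgue measure forward to a Borel measure $m$ on $[0,\ell]$ of total mass $\psi(\ell)$. Every neighborhood of $\tau(s)$ in $[0,\ell]$ contains a point where $\psi>s$. It also contains one where $\psi\le s$, namely $0$ or a point to the left of $\tau(s)$. Moreover, $|\psi(t')-\psi(t)|\le L_f(\gamma(t),r)$ whenever $|t'-t|<r$. Thus $|\tau(s)-t|<r$ implies $|s-\psi(t)|\le L_f(\gamma(t),r)$, and so
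\begin{equation}\label{eq:m}
m((t-r,t+r))\le2L_f(\gamma(t),r)\quad\textrm{for all }t\in[0,\ell],\ r>0.
\end{equation}

For each $j$ with $r_j\le\ell$, partition $[0,\ell]$ into intervals $J$ with lengths in $[r_j/2,r_j)$. Define Borel functions on $[0,\ell]$ by
\[
R_j:=\frac{1}{m(J)}\int_Jw_j\circ\gamma\,dt\ \ \textrm{on each }J,\qquad R:=\liminf_{j\to\infty}R_j.
\]
Let $t\in[0,\ell]$ and $c>\theta(\gamma(t))$. For large $j$, by \eqref{eq:m} and \eqref{eq:theta} the interval $J$ containing $t$ satisfies
\[
m(J)\le2L_f(\gamma(t),r_j)\le2c\,r_j\inf_Jw_j\circ\gamma\le4c\int_Jw_j\circ\gamma\,dt.
\]
Hence $R(t)\ge1/(4c)$. It follows that
\begin{equation}\label{eq:R lower}
R>0\quad\textrm{and}\quad1/R\le4\,\theta\circ\gamma\quad\textrm{everywhere on }[0,\ell].
\end{equation}
On the other hand, let $U\subset[0,\ell]$ be relatively open, and let $U_j$ be the union of the intervals of the $j$th partition that lie in $U$. Each point of $U$ belongs to $U_j$ for large $j$, so Fatou's lemma gives
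\begin{equation}\label{eq:R upper}
\int_UR\,dm\le\liminf_{j\to\infty}\int_{U_j}R_j\,dm\le\liminf_{j\to\infty}\int_Uw_j\circ\gamma\,dt.
\end{equation}

(1): By \eqref{eq:R lower} and \eqref{eq:R upper} with $U=[0,\ell]$, we have $\psi(\ell)\le\liminf_j\int_\gamma4c_0w_j\,ds$. This holds for every curve in $\Om\setminus N$, and hence for all of its subcurves. Since $\AM(\Gamma_N)=0$, we can take $g_j=4c_0w_j$ in the definition of $\Vert Df\Vert(\Om)$.

(2): Take $w$ to be finite, nonnegative, and Borel. Let $Z$ be a Borel null set such that $g\ge4\theta w$ in $\Om\setminus(N\cup Z)$. With $\widehat w_j$ as in Theorem \ref{thm:Mazur}, the function
\[
G:=w+\infty\chi_Z+\sum_j|\widehat w_j-w|
\]
is in $L^p(\Om)$. By \eqref{eq:finite} and $\Mod_p(\Gamma_N)=0$, it suffices to consider curves $\gamma$ as above with $\int_\gamma G\,ds<\infty$. Then $\gamma(t)\notin Z$ for a.e. $t$, and $\widehat w_j\circ\gamma\to w\circ\gamma$ in $L^1([0,\ell])$. Passing to the convex combinations $\widehat w_j$ does not decrease the last lower limit in \eqref{eq:R upper}, and so
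\[
\int_UR\,dm\le\int_Uw\circ\gamma\,dt<\infty
\]
for all relatively open $U$. By outer regularity, $R\,dm\le w\circ\gamma\,dt$ as Borel measures. Since $0<R<\infty$ $m$-a.e., integrating $1/R$ against both measures and using \eqref{eq:R lower} gives
\[
\psi(\ell)=\int_{[0,\ell]}\frac1R\,R\,dm\le\int_0^\ell\frac{w\circ\gamma}{R}\,dt\le\int_\gamma g\,ds.
\]

(3): By Fatou's lemma, $\liminf_jw_j(x)<\infty$ for $\mu$-a.e. $x\in\Om$. If also $x\notin N$, then \eqref{eq:theta} with $z=x$ gives $\inf_{r>0}L_f(x,r)=0$.
\end{proof}

For completeness, we include the usual argument showing that the exceptional sets of Theorem \ref{thm:intro} are negligible; it is also given in \cite[Lemma 3.8]{La}.

\begin{lemma}\label{lem:null}
If $\widetilde{\mathcal H}^p(N)=0$, then $\mu(N)=0$ and $\Mod_p(\Gamma_N)=0$.
\end{lemma}
\begin{proof}
Let $\eps>0$. Joining a sequence of finer and finer covers, we find balls $B(x_i,s_i)$ with $s_i\le1$ and $\sum_i\mu(B(x_i,s_i))/s_i^p<\eps$, such that each point of $N$ lies in balls of this family with arbitrarily small radii. Thus $\mu(N)<\eps$. The function $\rho:=\sup_is_i^{-1}\chi_{B(x_i,2s_i)}$ satisfies $\int_X\rho^p\,d\mu\le C_d\eps$. Each $\gamma\in\Gamma_N$ meets a ball $B(x_i,s_i)$ with $s_i\le\ell_\gamma$, and so $\int_\gamma\rho\,ds\ge1$.
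\end{proof}

\section{Main theorems}

Each of the three theorems follows from Lemma \ref{lem:curves} by a choice of the functions $w_j$. After each proof we indicate how to read off the corresponding statement of \cite{La}. Throughout the section, $f\colon\Om\to Y$ is an arbitrary mapping.

\begin{theorem}\label{thm:BV}
Let $\kappa$ be a finite Radon measure on $\Om$, and let $\Om$ be the disjoint union of sets $A$, $D$, and $N$. Suppose that $\Lip_f^{\kappa,M}<\infty$ in $A$, that $H_f^{\kappa,M}<\infty$ in $D$, that $D$ satisfies the volume condition, and that $\Mod_1(\Gamma_N)=0$. Suppose also that
\[
I:=\int_\Om h\,d\kappa<\infty\quad\textrm{for some }h\ge\Lip_f^{\kappa,M}\chi_A+(H_f^{\kappa,M})^{Q'}\chi_D.
\]
Then $f\in D^{\BV}(\Om;Y)$ and
\[
\Vert Df\Vert(\Om)\le4C_d^3\big(I+C_0\,\nu(V)^{1/Q}I^{1/Q'}\big).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:VC}, and by adding a small constant to $h$, we may assume that $h$ is lower semicontinuous and positive; this changes $I$ arbitrarily little. Let $d\lambda:=h\,d\kappa$. Then
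\[
\liminf_{r\to0}\frac{\lambda(B(x,r))}{\kappa(B(x,r))}\ge h(x)>0\quad\textrm{for all }x\in\Om.
\]
Together with the finiteness assumptions, this gives $\Lip_f^{\lambda,M}\le1$ in $A$ and $H_f^{\lambda,M}\le1$ in $D$. Let $r_j:=\beta/j$ and
\[
w_j:=T_{r_j}\lambda+u_{r_j}(T_{r_j}\lambda)^{1/Q'}.
\]
By \eqref{eq:Lip bound} and \eqref{eq:H bound}, we have $\theta\le C_d^2$ in $\Om\setminus N$. By H\"older's inequality and Lemmas \ref{lem:averages} and \ref{lem:volume},
\[
\int_\Om w_j\,d\mu\le C_dI+C_0\,\nu(V)^{1/Q}(C_dI)^{1/Q'}.
\]
Now apply Lemma \ref{lem:curves}(1).
\end{proof}

By Young's inequality, it follows for every $0<\eps\le1$ that
\[
\Vert Df\Vert(\Om)\le4C_d^3(1+C_0)\big(\eps^{-1/(Q-1)}I+\eps\nu(V)\big).
\]
This is the estimate of \cite[Theorem 4.1]{La}, without its additional term $\eps\kappa(\Om)$.

\begin{theorem}\label{thm:Lip}
Let $1\le p<\infty$, and let $a,\rho\in L^p(\Om)$ be nonnegative. Suppose that $\Lip_f^{a,M}<\infty$ in $\Om\setminus N$, where $\Mod_p(\Gamma_N)=0$, and that $a\Lip_f^{a,M}\le\rho$ $\mu$-a.e. in $\Om\setminus N$. Then $f\in D^p(\Om;Y)$ and
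\[
\Vert f\Vert_{D^p(\Om;Y)}\le4C_d^2\Vert\rho\Vert_{L^p(\Om)}.
\]
\end{theorem}
\begin{proof}
Let $r_j:=1/j$ and $w_j:=T_{r_j}a$. Then $w_j\to a$ in $L^p(\Om)$ by Lemma \ref{lem:averages}, and $\theta\le C_d^2\Lip_f^{a,M}$ by \eqref{eq:Lip bound}. By Lemma \ref{lem:curves}(2), a Borel representative of $4C_d^2\rho$ is a $p$-weak upper gradient of $f$.
\end{proof}

The choice $\rho=ha$, where $h\ge\Lip_f^{a,M}\chi_{\Om\setminus N}$, gives \cite[Theorem 4.17]{La}.

\begin{theorem}\label{thm:H}
Let $1\le p\le Q$ and $q:=p^*/Q'\in[1,\infty]$, and let $a\in L^q(\Om)$ and $\rho\in L^{p^*}(\Om)$ be nonnegative. Let $\Mod_p(\Gamma_N)=0$, and suppose that $D:=\Om\setminus N$ satisfies the volume condition, that $H_f^{a,M}<\infty$ in $D$, and that $a^{1/Q'}H_f^{a,M}\le\rho$ $\mu$-a.e. in $D$. Then $f\in D^p(\Om;Y)$ and
\[
\Vert f\Vert_{D^p(\Om;Y)}\le4C_d^2C_0\,\nu(V)^{1/Q}\Vert\rho\Vert_{L^{p^*}(\Om)}.
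\]
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:averages} and \ref{lem:volume} and the reflexivity of $L^Q(\Om)$, there are radii $\beta\ge r_j\to0$ such that $a_j:=T_{r_j}a\to a$ $\mu$-a.e. and $u_{r_j}\to u$ weakly in $L^Q(\Om)$, where $u\ge0$ and $\Vert u\Vert_{L^Q(\Om)}\le C_0\nu(V)^{1/Q}$. Let
\[
w_j:=u_{r_j}a_j^{1/Q'}\quad\textrm{and}\quad w:=u\,a^{1/Q'}.
\]
Since $1/p=1/Q+1/p^*$, the sequence $\{w_j\}$ is bounded in $L^p(\Om)$.

We check that it converges weakly to $w$. Let $\varphi\in L^{p'}(\Om)$, where primes denote conjugate exponents. As $Q'/p'+1/q=1$, we have $|\varphi|^{Q'}\in L^{q'}(\Om)$. Therefore
\[
\int_\Om\big|\varphi a_j^{1/Q'}-\varphi a^{1/Q'}\big|^{Q'}\,d\mu\le\int_\Om|\varphi|^{Q'}|a_j-a|\,d\mu\to0,
\]
by Lemma \ref{lem:averages} if $q<\infty$ and by dominated convergence if $q=\infty$. Pairing this strong convergence in $L^{Q'}(\Om)$ with the weak convergence of $u_{r_j}$, we get $\int_\Om\varphi w_j\,d\mu\to\int_\Om\varphi w\,d\mu$.

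By \eqref{eq:H bound}, we have $\theta\le C_d^2H_f^{a,M}<\infty$ in $D$, and so $\theta w\le C_d^2u\rho$ $\mu$-a.e. in $D$. By Lemma \ref{lem:curves}(2), a Borel representative of $4C_d^2u\rho$ is a $p$-weak upper gradient of $f$. H\"older's inequality gives the estimate.
\end{proof}

To obtain \cite[Theorem 4.30]{La}, put $C:=4C_d^2C_0$. For $p<Q$, the hypothesis there is that $ha^q\in L^1(\Om)$ for some $h\ge(H_f^{a,M})^{p^*}\chi_D$. With $\rho=h^{1/p^*}a^{1/Q'}$, Young's inequality gives
\[
\Vert f\Vert_{D^p(\Om;Y)}^p\le C^p\big(\nu(V)+\Vert ha^q\Vert_{L^1(\Om)}\big).
\]
For $p=Q$, the hypothesis is that $H_f^{a,M}$ is essentially bounded, and a constant $\rho$ gives
\[
\Vert f\Vert_{D^Q(\Om;Y)}^Q\le C^Q\nu(V)\Vert a\Vert_{L^\infty(\Om)}^{Q-1}\Vert H_f^{a,M}\Vert_{L^\infty(\Om)}^Q.
\]
These are the two estimates of that theorem. None of our constants depends on $M$, and we have not used the assumption of \cite{La} that $X$ is connected.

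\section{Corollaries and examples}

It remains to specialize to Ahlfors regular spaces.

\begin{corollary}\label{cor:regular}
Let $X$ and $Y$ be Ahlfors $Q$-regular, let $f\colon\Om\to Y$ be bounded, and let $1\le p\le Q$.
\begin{enumerate}
\item If $\Lip_f^{\kappa,M}\le1$ $\widetilde{\mathcal H}^1$-a.e. in $\Om$ for a finite Radon measure $\kappa$, then $f\in\BV(\Om;Y)$.
\item If $H_f^{a,M}\le1$ $\widetilde{\mathcal H}^p$-a.e. in $\Om$ for a nonnegative $a\in L^{p^*/Q'}(\Om)$, then $f\in N^{1,p}(\Om;Y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $N$ be the set where the assumed bound fails, so that Lemma \ref{lem:null} applies to $N$. For (1), use Theorem \ref{thm:BV} with $A=\Om\setminus N$, $D=\emptyset$, and $h=1$.

For (2), let $\beta:=\frac13\diam\Om$, which is positive because points have measure zero. Every $x\in\Om$ is at distance at least $\beta$ from some point of $\Om$, and so $l_f(x,\beta)\le\diam f(\Om)$. Thus $V$ is bounded, and $D=\Om\setminus N$ satisfies the volume condition. Now use Theorem \ref{thm:H} with $\rho=a^{1/Q'}$.

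In both cases, Lemma \ref{lem:curves}(3), applied with the same $w_j$ as in the theorem, shows that $f$ is continuous $\mu$-a.e., since $\mu(N)=0$. Hence the bounded function $d_Y(f(\cdot),y_0)$ is measurable, and so it lies in every $L^p(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Each point of $X$ is the center of a ball $\Om$ with $\kappa(\Om)<\infty$, respectively $a\in L^{p^*/Q'}(\Om)$. For $x\in\Om$ and small $r$, restricting $f$ to $\Om$ leaves $L_f(x,r)$ unchanged and does not decrease $l_f(x,r)$. Thus Corollary \ref{cor:regular} applies to $f|_\Om$.
\end{proof}

Theorems \ref{thm:Lip} and \ref{thm:H} require finiteness at every point outside $N$, but a bound only $\mu$-almost everywhere. A classical example shows how this distinction appears in the proof.

\begin{example}
Let $X=Y=\R^2$, $\Om=(0,1)^2$, and $f(x_1,x_2):=(x_1+F(x_1),x_2)$, where $F$ is the Cantor function. Then $\Lip_f=H_f=1$ almost everywhere, but $f\notin D^1(\Om;\R^2)$. On a horizontal segment traversed from left to right, the measure $m$ of Lemma \ref{lem:curves} is length plus the Cantor measure. With $w_j=1$, the inequality $R\,dm\le dt$ is still true, but it says nothing about the Cantor part of $m$, which is carried by $\{R=0\}$. The finiteness assumption is what rules out such a set, through \eqref{eq:R lower}.
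\end{example}

\begin{thebibliography}{99}

\bibitem{BC} Z. M. Balogh and M. Cs\"ornyei,
\emph{Scaled-oscillation and regularity},
Proc. Amer. Math. Soc. 134 (2006), 2667--2675.

\bibitem{BKR} Z. M. Balogh, P. Koskela, and S. Rogovin,
\emph{Absolute continuity of quasiconformal mappings on curves},
Geom. Funct. Anal. 17 (2007), 645--664.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn,
\emph{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{Ge} F. W. Gehring,
\emph{Rings and quasiconformal mappings in space},
Trans. Amer. Math. Soc. 103 (1962), 353--393.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, and J. T. Tyson,
\emph{Sobolev spaces on metric measure spaces. An approach based on upper gradients},
New Mathematical Monographs 27, Cambridge University Press, 2015.

\bibitem{LahGFQ} P. Lahti,
\emph{Generalized Lipschitz numbers, fine differentiability, and quasiconformal mappings},
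arXiv:2202.05566.

\bibitem{La} P. Lahti,
\emph{Quasiconformal, Lipschitz, and BV mappings in metric spaces},
arXiv:2204.12854.

\bibitem{LaLi} P. Lahti and Y. Li,
\emph{Lipschitz numbers and fine differentiability on metric measure spaces},
arXiv:2610.29359.

\bibitem{LaZh} P. Lahti and X. Zhou,
\emph{Quasiconformal and Sobolev mappings in non-Ahlfors regular metric spaces},
arXiv:2106.03602.

\bibitem{LaZh2} P. Lahti and X. Zhou,
\emph{Metric quasiconformality and Sobolev regularity in non-Ahlfors regular spaces},
Anal. Geom. Metr. Spaces (2024), doi:10.1515/agms-2024-0001.

\bibitem{Mar} O. Martio,
\emph{The space of functions of bounded variation on curves in metric measure spaces},
Conform. Geom. Dyn. 20 (2016), 81--96.

\bibitem{Rud} W. Rudin,
\emph{Functional analysis}, second edition, McGraw-Hill, New York, 1991.

\bibitem{Wi} M. Williams,
\emph{Dilatation, pointwise Lipschitz constants, and condition $N$ on curves},
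Michigan Math. J. 63 (2014), 687--700.

\bibitem{Zu} T. Z\"urcher,
\emph{Local Lipschitz numbers and Sobolev spaces},
Michigan Math. J. 55 (2007), 561--574.

\end{thebibliography}

\end{document}
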